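# The exact distortion of removing a cycle from a graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H$ be a finite connected unweighted graph of girth $g$. We show that the least distortion of an embedding of $H$ into a weighted graph of smaller cycle rank, with Steiner vertices allowed, is exactly $\min\{\lfloor g/2\rfloor,\ g/3+1\}$. In 1998, Rabinovich and Raz proved the lower bound $g/4-3/2$ in general and $g/3-1$ in special cases. Our result closes the gap between these constants, determines the additive term, and shows that the answer depends on $H$ only through its girth. We also lower bound the cost of removing several cycles. The obstruction is topological: an embedding with too small distortion extends to a map with small fibers, and such a map kills no cycle.

## 1. Introduction

How sparse can a graph be if its shortest-path metric must approximate a given finite metric space? This question underlies the theory of spanners [2], where the basic lower bound comes from girth. Deleting an edge from an unweighted graph $H$ of girth $g$ stretches that edge by a factor of at least $g-1$, so no proper subgraph approximates $H$ well.

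An approximating graph need not be a subgraph, however. It may

**(A)** use new edges, of arbitrary lengths, and

**(B)** use new vertices, called *Steiner vertices*.

The deletion argument says nothing about such graphs, and its conclusion fails for them. For example, a triangle embeds isometrically in a tripod.

Rabinovich and Raz [7] showed that girth is still an obstruction. They measure the complexity of a connected graph $G$ by its cycle rank $\beta(G)=|E(G)|-|V(G)|+1$, which they call the Euler characteristic. Their main result is that any embedding of $H$ into a weighted graph $G$ with $\beta(G)<\beta(H)$ has distortion at least $g/4-3/2$. They obtain the better bound $g/3-1$ when $G$ has no Steiner vertices, and when $H$ is a cycle and $G$ is a tree. They also discuss larger drops in rank. To our knowledge, the optimal constant in their main theorem has remained undetermined. We find the exact value of the least distortion, for every $H$.

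Like Rabinovich and Raz, we extend the embedding over the edges and then apply a topological argument. Our topological step cuts a cycle into geodesic triangles, as in Gromov's comparison of systole and filling radius [3]. The same device underlies Virk's description of one-dimensional Vietoris–Rips persistence in terms of short homology bases [8]. Mémoli, Okutan and Wang [6] use persistence to bound the Gromov–Hausdorff distance to graphs of small rank. For a continuous map from a circle to a tree, the statement that some fiber has diameter at least a third of the circumference appears in [1], together with the tripod map showing that this is sharp. The main new ingredient here is a way of extending an embedding of distortion $D$ so that its fibers have diameter at most $D-1$. This is what makes the bound exact.

### Overview of our results

Let $H$ be a finite connected simple unweighted graph containing a cycle. For $1\le t\le\beta(H)$, let $c_t(H)$ be the infimum of the distortions of embeddings of $H$ into weighted graphs $G$ with $\beta(G)\le\beta(H)-t$. For an integer $n\ge3$, set
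$$\theta(n)=\min\left\{\left\lfloor \tfrac n2\right\rfloor,\ \tfrac n3+1\right\}.$$
Thus $\theta(n)=\lfloor n/2\rfloor$ for $n\le7$, and $\theta(n)=n/3+1$ for $n\ge8$.

**Theorem 5.4.** *If $H$ has girth $g$, then $c_1(H)=\theta(g)$, and the infimum is attained.*

In other words, the cheapest way to lower the rank of any graph is to replace a shortest cycle by a suitable tree. In particular, the least distortion of the $n$-cycle in a tree is exactly $\theta(n)$. The bound of [7] exceeds $1$ only for $g>10$, whereas $\theta(g)>1$ for every $g\ge4$. So Theorem 5.4 also applies to dense graphs of small girth (Corollary 5.5).

For larger drops in rank, let $\ell_1\le\dots\le\ell_{\beta(H)}$ be the lengths of the cycles in a minimum cycle basis of $H$.

**Theorem 6.1.** *For every $t$, we have $c_t(H)\ge\lceil \ell_t/3\rceil$.*

The constant $1/3$ is the best possible, by the following exact result.

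**Theorem 6.2.** *If the cycles of $H$ are pairwise edge-disjoint, then $c_t(H)=\theta(\ell_t)$ for every $t$.*

We do not determine $c_t(H)$ for general $H$ when $t\ge2$.

Finally, we consider two variants of Theorem 5.4. The least additive error is exactly $(\theta(g)-1)/2$ (Theorem 7.1). Without Steiner vertices, the least distortion is exactly $g-1$ (Proposition 7.2). Steiner vertices therefore save a factor that tends to $3$ as $g\to\infty$.

### Organization of the paper

Section 2 fixes notation. Section 3 constructs the optimal embeddings, and Section 4 proves the topological lemma behind our lower bounds. We treat the removal of one cycle in Section 5 and of several cycles in Section 6. The two variants are in Section 7.

## 2. Background and notation

### 2.1. Graphs

A *weighted graph* $G$ is a finite connected graph with positive edge lengths. Loops and multiple edges are allowed. We regard each edge as a segment of the given length, and write $d_G$ for the resulting shortest-path metric. Subdividing edges changes neither $d_G$ nor $\beta(G)$.

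Throughout, $H$ is a finite connected simple graph that contains a cycle and whose edges have length $1$. Its *girth* $g$ is the length of a shortest cycle.

### 2.2. Distortion

An *embedding* of $H$ into $G$ is an injective map $f\colon V(H)\to V(G)$. Its *distortion* is
$$\max_{u\ne v}\frac{d_G(f(u),f(v))}{d_H(u,v)}\cdot\max_{u\ne v}\frac{d_H(u,v)}{d_G(f(u),f(v))}.$$
We call $f$ a *$D$-embedding* if
$$d_G(f(u),f(v))\ge d_H(u,v)\ \text{ for all } u,v,\qquad d_G(f(u),f(v))\le D\ \text{ for all } uv\in E(H).$$
By the triangle inequality, a $D$-embedding has distortion at most $D$. Conversely, an embedding of distortion $D$ becomes a $D$-embedding after rescaling $G$. Necessarily $D\ge1$.

### 2.3. Cycle spaces

All chains have coefficients in $\mathbb F_2$. The *cycle space* $Z(G)$ consists of the edge sets in which every vertex has even degree. It has dimension $\beta(G)$ when $G$ is connected, and we identify the cycle spaces of a graph and its subdivisions.

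A walk determines a chain, namely the set of edges it uses an odd number of times. The chain of a closed walk of length $L$ is an edge-disjoint union of cycles, each of length at most $L$. In particular, an edge used exactly once by such a walk lies on a cycle of length at most $L$.

Let $Z_{\le L}(H)\subseteq Z(H)$ be the span of the cycles of length at most $L$, and put
$$\ell_t=\min\{L\mid \dim Z_{\le L}(H)\ge t\}.$$
These are the lengths in a minimum cycle basis, and $\ell_1=g$.

### 2.4. Extending an embedding over the edges

Let $f$ be a $D$-embedding of $H$ into $G$, let $H'\subseteq H$ be a subgraph without isolated vertices, and let $\eta>0$. Subdivide $G$ so that it has no loops and all its edges have length at most $\eta$. For each edge $e=uv$ of $H'$, fix a shortest path $P_e$ from $f(u)$ to $f(v)$. Its length $L_e$ satisfies $1\le L_e\le D$.

Subdivide each $e$ into as many edges as $P_e$ has. This gives a subdivision $K$ of $H'$ and a graph map $F\colon K\to G$ that extends $f$ and carries the subdivided edge $e$ onto $P_e$. We obtain a linear map
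$$F_*\colon Z(H')=Z(K)\longrightarrow Z(G).$$

A *projection* is a map $p$ from $V(K)$ to points of $H$ with two properties: it fixes the vertices of $H'$, and it sends the consecutive vertices of each subdivided edge $e$ to points of $e$ in weakly monotone order. It sends an edge $ab$ of $K$ lying on $e$ to the segment of $e$ between $p(a)$ and $p(b)$. These segments are shortest paths in $H$, and they concatenate to $e$. Hence $p$ induces the inclusion $Z(H')\subseteq Z(H)$.

## 3. Replacing a cycle by a tree

We first prove the upper bounds.

**Lemma 3.1.** *For every $n\ge3$, the $n$-cycle $C$ has a $\theta(n)$-embedding into a weighted tree.*

*Proof.* We give two constructions, one for each term in the definition of $\theta$.

*The star.* Join every vertex of $C$ to a new center by an edge of length $\frac12\lfloor n/2\rfloor$. Any two vertices of $C$ are then at distance $\lfloor n/2\rfloor$, which is the diameter of $V(C)$. This is an $\lfloor n/2\rfloor$-embedding.

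*The tripod.* View $C$ as a circle of length $n$, and cut it into three arcs of length $n/3$ at points $o_1,o_2,o_3$. Let $s(x)$ be the distance from $x$ to $\{o_1,o_2,o_3\}$. Let $Y$ be the tripod with three legs of length $n/6$, one for each arc. Define $\pi\colon C\to Y$ by sending $x$ to the point at distance $s(x)$ from the center, on the leg of its arc. The map $\pi$ does not increase distances. We claim that
$$d_C(x,y)\le d_Y(\pi(x),\pi(y))+\tfrac n3. \tag{1}$$
If $x$ and $y$ lie on a common arc, then $d_C(x,y)\le n/3$. Otherwise $d_Y(\pi(x),\pi(y))=s(x)+s(y)$, and passing through the points $o_i$ nearest to $x$ and to $y$ gives $d_C(x,y)\le s(x)+n/3+s(y)$. This proves (1).

For each vertex $u$ of $C$, attach a pendant edge of length $n/6$ to $Y$ at $\pi(u)$, and send $u$ to its free end. Distinct vertices $u,v$ are then at distance $d_Y(\pi(u),\pi(v))+n/3$. This is at least $d_C(u,v)$ by (1), and it is at most $n/3+1$ when $u$ and $v$ are adjacent. ∎

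**Proposition 3.2.** *Suppose $H$ contains $t$ pairwise edge-disjoint cycles, each of length at most an integer $L$. Then $H$ has a $\theta(L)$-embedding into a weighted graph $G$ with $\beta(G)=\beta(H)-t$.*

*Proof.* For each of the cycles, delete its edges and glue in the tree of Lemma 3.1 along the vertices of the cycle. The resulting graph $G$ is connected. If the cycle has $n$ edges and the tree has $k$ new vertices, then we remove $n$ edges and add $n+k-1$ edges and $k$ vertices. So each replacement lowers the rank by one.

A path in $G$ between vertices of $H$ splits, at the vertices of $H$, into old edges and paths inside the new trees. Each piece is at least as long as the $H$-distance between its ends. Hence no distance decreases. Since $\theta$ is nondecreasing, the ends of every edge of $H$ are within distance $\theta(L)$ in $G$. ∎

## 4. Maps with small fibers

The next lemma says that if the fibers of $F$ look small in $H$, then $F$ can kill only combinations of short cycles. It is a discrete form of the triangle argument of [3, 8]. We use the notation of Section 2.4.

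**Lemma 4.1.** *Let $p$ be a projection and let $\delta\ge0$. Suppose that for all vertices $a,b$ of $K$,*
$$d_G(F(a),F(b))\le\eta\quad\Longrightarrow\quad d_H(p(a),p(b))\le\delta. \tag{2}$$
*Then $\ker F_*\subseteq Z_{\le3\delta}(H)$.*

*Proof.* Subdivide $H$ so that all the points $p(a)$ are vertices. For each vertex $q$ of $F(K)$, choose a vertex $a_q$ of $K$ with $F(a_q)=q$, and set $x_q=p(a_q)$. Choose shortest paths in $H$ as follows:

- for each edge $qq'$ of $F(K)$, a path $\sigma(qq')$ from $x_q$ to $x_{q'}$;
- for each vertex $a$ of $K$, a path $\tau(a)$ from $p(a)$ to $x_{F(a)}$.

Let $\kappa=ab$ be an edge of $K$. The vertices $F(a)$ and $F(b)$ are adjacent in $G$, so by (2) the four points $p(a)$, $p(b)$, $x_{F(b)}$, $x_{F(a)}$ are pairwise within distance $\delta$. The chain
$$w(\kappa)=p(\kappa)+\tau(b)+\sigma(F(\kappa))+\tau(a)$$
is a quadrilateral of shortest paths through these four points. A shortest path from $p(a)$ to $x_{F(b)}$ cuts it into two closed walks, each of length at most $3\delta$. Hence $w(\kappa)\in Z_{\le3\delta}(H)$.

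Now let $z\in\ker F_*$, and sum $w(\kappa)$ over the edges $\kappa$ of $z$. The terms $\tau(a)$ cancel, because every vertex has even degree in $z$. The terms $\sigma(F(\kappa))$ cancel, because every edge of $G$ is the image of an even number of edges of $z$. What remains is $p(z)=z$. Therefore $z\in Z_{\le3\delta}(H)$. ∎

## 5. Removing one cycle

We prove the lower bound in a form that will also serve in Section 6. Fix an integer $\ell\ge3$ and put $m=\lfloor\ell/2\rfloor$. Throughout this section, $H'$ is the subgraph formed by the edges of $H$ that lie on no cycle of length less than $\ell$. If $\ell=g$, then $H'=H$.

### 5.1. Shortest paths through two edges

We first show that two nearby edges of $H'$ lie on a common shortest path.

**Lemma 5.1.** *Let $e=uu'$ and $e'=vv'$ be distinct edges of $H'$, labeled so that $k=d_H(u,v)$ is the least distance between an end of $e$ and an end of $e'$.*

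*(a) If $k\ge m-1$, then $d_H(u',v)\ge m$ and $d_H(u,v')\ge m$.*

*(b) If $k\le m-2$, then $d_H(u',v')=k+2$.*

*Proof.* Let $Q$ be a shortest path from $u$ to $v$. By the minimality of $k$, it contains neither $e$ nor $e'$.

(a) Suppose $d_H(u',v)<m$. Since $d_H(u',v)\ge k\ge m-1$, we have $d_H(u',v)=k=m-1$. A shortest path $Q'$ from $u'$ to $v$ does not contain $e$, again by minimality. The closed walk formed by $e$, $Q$ and $Q'$ has length $2m-1<\ell$ and uses $e$ exactly once. So $e$ lies on a cycle shorter than $\ell$, a contradiction. The second inequality is symmetric.

(b) Clearly $d_H(u',v')\le k+2$. Suppose there is a path $Q'$ from $u'$ to $v'$ of length at most $k+1$. Any path containing both $e$ and $e'$ has length at least $k+2$, so one of these edges is missing from $Q'$. That edge is used exactly once by the closed walk formed by $e$, $Q$, $e'$ and $Q'$. This walk has length at most $2k+3\le2m-1<\ell$, which is again a contradiction. ∎

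### 5.2. A projection with small fibers

Let $f$ be a $D$-embedding, and construct $K$ and $F$ from $H'$ as in Section 2.4. We define a projection $p$ that collapses the two ends of each path $P_e$ and is isometric on its middle part of length $1$.

Precisely, let $a$ be a vertex of $K$ on the edge $e=uu'$, and let $s=d_G(f(u'),F(a))$. Let $p(a)$ be the point of $e$ whose distance from $u'$ is
$$\min\left\{1,\ \max\left\{0,\ s-\tfrac{L_e-1}{2}\right\}\right\}. \tag{3}$$
Exchanging $u$ with $u'$ replaces $s$ by $L_e-s$ and gives the same point. Since $L_e\ge1$, the map $p$ fixes $u$ and $u'$. So $p$ is a projection.

**Lemma 5.2.** *Suppose $D+\eta<m$. If $a,b$ are vertices of $K$ with $d_G(F(a),F(b))\le\eta$, then*
$$d_H(p(a),p(b))\le D-1+\eta.$$

*Proof.* Let $a$ lie on the edge $e$ and $b$ on the edge $e'$. Suppose first that $e=e'$. The path $P_e$ is a shortest path and (3) is $1$-Lipschitz in $s$, so $d_H(p(a),p(b))\le\eta$.

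Now suppose $e\ne e'$, and label the ends as in Lemma 5.1. We proceed in three steps.

**Step 1: The two edges lie on a shortest path.** Since $f$ does not decrease distances,
$$d_H(u',v)\le d_G(f(u'),F(a))+\eta+d_G(F(b),f(v)),$$
$$d_H(u,v')\le d_G(f(u),F(a))+\eta+d_G(F(b),f(v')).$$
Adding these gives
$$d_H(u',v)+d_H(u,v')\le L_e+L_{e'}+2\eta\le 2D+2\eta<2m.$$
This rules out case (a) of Lemma 5.1. By case (b), there is a shortest path $\gamma$ from $u'$ to $v'$ that begins with $e$ and ends with $e'$.

**Step 2: Choose a vertex at each end.** Put $h=(D-1)/2$. We claim that there is a vertex $y$ of $H$, equal to $u'$ or to $p(a)$, such that
$$d_G(f(y),F(a))\le h+d_H(y,p(a)). \tag{4}$$
Let $s=d_G(f(u'),F(a))$. If $s\le(L_e+1)/2$, then (3) gives $s\le(L_e-1)/2+d_H(u',p(a))$, and we take $y=u'$. Otherwise $p(a)=u$ and $d_G(f(u),F(a))=L_e-s\le h$, and we take $y=u$.

In the same way, there is a vertex $y'$ of $H$, equal to $v'$ or to $p(b)$, such that
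$$d_G(f(y'),F(b))\le h+d_H(y',p(b)). \tag{5}$$

**Step 3: Compare distances.** The points $y,p(a),p(b),y'$ occur in this order along $\gamma$, possibly with coincidences. Using (4) and (5), we obtain
$$\begin{aligned}
d_H(y,p(a))+d_H(p(a),p(b))+d_H(p(b),y')&=d_H(y,y')\\
&\le d_G(f(y),f(y'))\\
&\le 2h+\eta+d_H(y,p(a))+d_H(p(b),y').
\end{aligned}$$
Cancelling gives $d_H(p(a),p(b))\le2h+\eta=D-1+\eta$. ∎

### 5.3. The exact value

**Proposition 5.3.** *If $H$ has a $D$-embedding into $G$ with $D<\theta(\ell)$, then $\beta(G)\ge\dim Z(H')$.*

*Proof.* We may assume that $H'$ is nonempty. Since $D<m$ and $D-1<\ell/3$, we can choose $\eta>0$ with
$$D+\eta<m\qquad\text{and}\qquad 3(D-1+\eta)<\ell.$$
By Lemma 5.2, we may apply Lemma 4.1 with $\delta=D-1+\eta$. So every $z\in\ker F_*$ is a sum of cycles of length less than $\ell$. Such cycles use no edge of $H'$, while $z$ uses only edges of $H'$. Hence $z=0$, and $F_*\colon Z(H')\to Z(G)$ is injective. ∎

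**Theorem 5.4.** *If $H$ has girth $g$, then $c_1(H)=\theta(g)$, and the infimum is attained.*

*Proof.* Proposition 3.2, applied to a shortest cycle, gives an embedding of distortion at most $\theta(g)$ into a graph of rank $\beta(H)-1$. Conversely, take $\ell=g$, so that $H'=H$. By Proposition 5.3, any embedding of distortion less than $\theta(g)$ has $\beta(G)\ge\beta(H)$. ∎

This can be restated in terms of the number of edges.

**Corollary 5.5.** *If $H$ embeds with distortion less than $\theta(g)$ into a weighted graph $G$ with $k$ Steiner vertices, then $|E(G)|\ge|E(H)|+k$.*

*Proof.* We have $|E(G)|=\beta(G)+|V(H)|+k-1\ge\beta(H)+|V(H)|+k-1=|E(H)|+k$. ∎

For example, apply the corollary to complete bipartite graphs and to the incidence graphs of generalized polygons (see [5]). These have girth $4$, $6$, $8$ and $12$. For infinitely many $n$ we obtain $n$-point metrics for which distortion below $2$, $3$, $11/3$ and $5$ requires $\Omega(n^2)$, $\Omega(n^{3/2})$, $\Omega(n^{4/3})$ and $\Omega(n^{6/5})$ edges, respectively. This holds for any number of Steiner vertices and arbitrary real edge lengths.

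## 6. Removing several cycles

In a general graph, short cycles can prevent two edges from lying on a common shortest path. A cruder projection avoids this difficulty, at the cost of the additive term.

**Theorem 6.1.** *For every $t$, we have $c_t(H)\ge\lceil\ell_t/3\rceil$.*

*Proof.* Let $f$ be a $D$-embedding into $G$, where $\beta(G)\le\beta(H)-t$. Choose $\eta>0$ with $D+\eta<\lfloor D\rfloor+1$, and construct $K$ and $F$ from the whole graph $H$.

For a vertex $a$ of $K$ on the edge $e$, let $p(a)$ be the end of $e$ whose image under $f$ is nearer to $F(a)$, breaking a tie arbitrarily. Then $p$ is a projection, and $d_G(f(p(a)),F(a))\le D/2$. If $d_G(F(a),F(b))\le\eta$, then
$$d_H(p(a),p(b))\le d_G(f(p(a)),f(p(b)))\le D+\eta.$$
The left side is an integer, so it is at most $\lfloor D\rfloor$.

Lemma 4.1 now gives $\ker F_*\subseteq Z_{\le3\lfloor D\rfloor}(H)$. Since $\dim\ker F_*\ge\beta(H)-\beta(G)\ge t$, we conclude that $\ell_t\le3\lfloor D\rfloor$. ∎

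By Proposition 3.2, this bound is within $1$ of the truth whenever $H$ has $t$ edge-disjoint cycles of length at most $\ell_t$. When all the cycles are edge-disjoint, we get the exact value.

**Theorem 6.2.** *If the cycles of $H$ are pairwise edge-disjoint, then $c_t(H)=\theta(\ell_t)$ for every $t$.*

*Proof.* The cycles of $H$ form a basis of $Z(H)$, and their lengths are $\ell_1,\dots,\ell_{\beta(H)}$. Proposition 3.2, applied to the $t$ shortest ones, gives $c_t(H)\le\theta(\ell_t)$.

For the converse, take $\ell=\ell_t$ in Section 5. Then $H'$ contains every cycle of length at least $\ell_t$, so $\dim Z(H')\ge\beta(H)-t+1$. By Proposition 5.3, distortion less than $\theta(\ell_t)$ forces $\beta(G)>\beta(H)-t$. ∎

## 7. Two variants

### 7.1. Additive error

The *additive error* of a function $f\colon V(H)\to V(G)$ is
$$\max_{u,v}\,\bigl|d_G(f(u),f(v))-d_H(u,v)\bigr|.$$

**Theorem 7.1.** *The least additive error of a function from $V(H)$ to a weighted graph of smaller cycle rank is $(\theta(g)-1)/2$. In particular, it equals $g/6$ when $g\ge8$.*

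*Proof.* Let $f$ have additive error $\varepsilon$. If $\varepsilon>0$, attach for each vertex $u$ a pendant edge of length $\varepsilon/2$ at $f(u)$, and move $u$ to its free end. This preserves the rank and increases each distance between distinct vertices by $\varepsilon$. For every $\varepsilon\ge0$ we thus obtain a $(1+2\varepsilon)$-embedding. Theorem 5.4 gives $1+2\varepsilon\ge\theta(g)$.

For the upper bound, put $\varepsilon=(\theta(g)-1)/2$ and $m=\lfloor g/2\rfloor$. Let $C$ be a shortest cycle. Distances between its vertices are the same in $C$ as in $H$. Take a tree from Lemma 3.1 that achieves $\theta(g)$, and shorten the pendant edge at each vertex of $C$ by $\varepsilon/2$. Call the result $T$.

Distinct vertices $u,v$ of $C$ are now at distance $(m+1)/2$ in the case of the star. In the case of the tripod, they are at distance $d_Y(\pi(u),\pi(v))+g/6$. In both cases, using (1) for the tripod,
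$$|d_T(u,v)-d_H(u,v)|\le\varepsilon\qquad\text{and}\qquad 2\,d_T(u,v)\ge m-\varepsilon. \tag{6}$$
Replace $C$ by $T$ as in Proposition 3.2, and call the resulting graph $G$.

Consider a shortest path in $H$. If it meets $C$, reroute the part between its first and last vertices on $C$ through $T$. By (6), this adds at most $\varepsilon$ to its length. Hence $d_G\le d_H+\varepsilon$ on $V(H)$.

Conversely, consider a simple path in $G$ between vertices of $H$. If it crosses $T$ at most once, then (6) shows that its length is at least the $H$-distance between its ends, minus $\varepsilon$. Suppose it crosses $T$ at least twice. By (6), the part between its first and last vertices on $C$ has length at least $m-\varepsilon$, while those two vertices are within distance $m$ in $H$. The same conclusion follows. Hence $d_G\ge d_H-\varepsilon$ on $V(H)$. ∎

### 7.2. No Steiner vertices

Without Steiner vertices, the bound $g/3-1$ of [7] can be replaced by the value obtained from deleting an edge. For cycles this is in [4]. The general argument is short and may be folklore, and we include it for comparison.

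**Proposition 7.2.** *The least distortion of a bijective embedding of $H$ into a weighted graph with fewer edges is $g-1$.*

*Proof.* Deleting an edge of a shortest cycle gives distortion $g-1$.

Conversely, suppose $f$ is a bijective $D$-embedding with $D<g-1$, and use it to identify $V(G)$ with $V(H)$. Send each edge of $G$ to a shortest path in $H$ with the same ends. This defines a linear map $\psi$ on chains that does not increase the length of walks.

For each edge $e$ of $H$, let $P_e$ be a shortest path in $G$ between its ends. The chain $e+\psi(P_e)$ comes from a closed walk of length at most $1+D<g$, so it is zero. Hence the linear map $Z(H)\to Z(G)$ induced by $e\mapsto P_e$ has the left inverse $\psi$. It follows that $\beta(G)\ge\beta(H)$, and so $|E(G)|\ge|E(H)|$. ∎

## 8. Conclusion and open questions

We have determined the exact cost of lowering the cycle rank of an unweighted graph, both multiplicatively and additively. The cost of lowering it by more than one is understood only in part. We close with three questions.

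**Question 1.** Does $c_t(H)\ge\theta(\ell_t)$ hold for every graph $H$ and every $t$?

**Question 2.** In a large square grid every $\ell_t$ equals $4$, although embeddings into trees have large distortion. Which invariant, in addition to $\ell_t$, controls $c_t(H)$ for large $t$?

**Question 3.** Is there an exact formula for $c_1(H)$ when the edges of $H$ have arbitrary lengths?
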